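\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}
\newcommand{\bhk}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}{{\tt pr}}
\newcommand{\eff}{{\tt eff}}
\newcommand{\All}{{\rm All}}
\newcommand{\Conv}{{\rm Conv}}
\newcommand{\Mon}{{\rm Mon}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sC}{{\sf C}}
\newcommand{\V}{\mathbb{V}}

\title[Disjunctions along Schedules]{Disjunctions along Schedules:\\
Learnability, Piecewise Computability and Galois Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A machine that may revise its output can be traded for an ordinary machine
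that solves a weaker problem. Higuchi and Kihara made this precise for six
reducibilities between those of Medvedev and Muchnik, by characterizing each
of them through a disjunction operation. We give a short proof of their
theorem. First, we put learners into a normal form, which also yields their
description by piecewise computability. Second, we obtain all the disjunctions
from one construction, which works for any restriction on the order of the
output tapes that is preserved under subsequences. Finally, we derive the
adjunction laws, and show that four of the relations occurring in them are not
transitive.
\end{abstract}

\maketitle

\section{Summary}

\subsection{Introduction}

Consider the task of finding the least value of an infinite sequence of natural
numbers. No machine can do it, because a smaller value may always be still to
come. There are two ways to relax the task. We may strengthen the machine, by
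letting it withdraw its answer finitely often. Or we may keep the machine and
weaken the problem, by accepting any output that is correct after its last
erasure symbol. The two relaxations amount to the same thing.

Higuchi and Kihara \cite{HK} showed that such an exchange is available
throughout a hierarchy between uniform and nonuniform reducibility. Their
machines are learners in the sense of Gold \cite{Gol}, which may be restricted
in their mind changes or errors, or may work in teams. Their main result
\cite[Theorem 40 and Corollary 42]{HK} says that such a machine reduces $P$ to
$Q$ exactly when a suitable disjunction of copies of $P$ is Medvedev reducible
to $Q$. Thus disjunction behaves as a left adjoint, as the Turing upward closure
does in the work of Sorbi \cite{Sor}. Their proof uses an eight-part decoding
proposition for one direction and five separate constructions for the other.

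Weakening the output is a familiar way to describe discontinuous functions. It
underlies the backtrack and multitape games \cite{And,Sem,MR}, the description
of finite mind changes by the discrete limit \cite{BBP}, de Brecht's jump
operators \cite{dB}, and the use of transparent cylinders by Nobrega and Pauly
\cite{NP}. To apply the last two frameworks here, one would still have to check
that each operation commutes with computable maps and to identify the class it
defines. Kuyper \cite{Kuy} quotes the learnable case of the theorem and finds
analogues at higher arithmetical levels. We know of no second proof of the whole
statement.

Our objective is to prove it with a single construction. The restrictions in
question concern only the \emph{order} in which a machine visits its output
tapes, and they survive the deletion of visits. So a machine can follow a
prescribed order and simply skip a visit whenever it has nothing to write.

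\subsection{Results}

In Section 2, we replace a learner by a \emph{plan}, that is, a sequence of
programs together with a schedule for visiting them. In Section 3, we attach a
disjunction to every class of schedules and prove that solving it is the same
as having a plan. The main theorem (Theorem \ref{thm:main}) is then the chain
\[
\text{learner}
\quad\overset{\text{Prop.\ \ref{prop:number}}}{\Longleftrightarrow}\quad
\text{plan}
\quad\overset{\text{Prop.\ \ref{prop:schedule}}}{\Longleftrightarrow}\quad
\text{computable solution of a disjunction},
\]
together with a change of alphabet (Proposition \ref{prop:rename}). No other
result is used. The theorem keeps the exact bounds, and it allows both the bound
and the set of solutions to depend on the input. Plans also give the
characterization of learnability by piecewise computability
\cite[Theorem 26]{HK} in two paragraphs (Theorem \ref{thm:pieces}).

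In Section 4, we deduce all six adjunction laws of \cite[Corollary 42]{HK}.
That corollary is worded in terms of maps between degree structures. We prove
this wording for learnable and for Muchnik reducibility. For the four relations
with a computable bound it is false, since they are not transitive (Proposition
\ref{prop:nontrans}). For these, the adjunction law holds as an equivalence
between relations on sets.

\subsection{Notations and Conventions}

Let $\{\Phi_e\}_{e\in\nn}$ be the standard list of Turing functionals. For a
functional $F$ and a string $\sigma$, the string $F(\sigma)$ is the output
produced from the oracle $\sigma$ in $|\sigma|$ steps. Thus
$F(x)=\bigcup_nF(x\res n)$, which may be finite. A map on $Q\subseteq\nn^\nn$ is
\emph{computable} if it is the restriction of a functional. We write
$P\leq^1_1Q$ if a computable map sends $Q$ into $P$ (Medvedev reducibility).
Sequences of functionals or of learners are always computable in the index.

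Concatenation is written as juxtaposition, and $\bigoplus_mP_m$ is the set of
all $mf$ with $m\geq1$ and $f\in P_m$. An ordinal $m\leq\omega$ is identified
with $\{i:i<m\}$. Alphabets such as $2\times\nn$ and $\nn\cup\{\sharp\}$ are
identified with $\nn$ by fixed computable bijections, and each new use of
$\sharp$ is a fresh symbol.

\section{Nonuniformly Computable Solutions}

\subsection{Learners and Bounds}

To treat functions and mass problems together, we let the set of solutions
depend on the input.

\begin{definition}
A \emph{problem} on $Q\subseteq\nn^\nn$ is a family $P=(P_x)_{x\in Q}$ of
subsets of $\nn^\nn$. A functional $F$ \emph{solves $P$ at $x$} if
$F(x)\in P_x$, and $P$ is \emph{solvable} if one functional solves it at every
$x\in Q$. A \emph{learner} is a total computable map $\Psi:\nn^{<\nn}\to\nn$.
It \emph{solves $P$ at $x$} if its guesses $\Psi(x\res n)$ converge to an index
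$e$ with $\Phi_e(x)\in P_x$. Operations on sets act on problems pointwise.
\end{definition}

A \emph{bound} is either a computable map $Q\to\{1,2,\dots\}$, in which case it
is called \emph{finite}, or the constant $\omega$. We use the same letter $m$
for a bound and for its value at the input under discussion.

\begin{definition}\label{def:types}
Let $m$ be a bound. A problem $P$ on $Q$ is
\begin{enumerate}
\item \emph{$m$-wise computable} if there are functionals $F_0,F_1,\dots$ such
that at each $x\in Q$ some $F_i$ with $i<m$ solves $P$;
\item \emph{learnable with $m$ hypotheses} if a learner solves $P$ at each
$x\in Q$ and makes at most $m$ distinct guesses along $x$;
\item \emph{learnable with $<m$ mind changes} if a learner solves $P$ at each
$x\in Q$ and changes its guess fewer than $m$ times along $x$;
\item \emph{learnable by a team of $m$} if there are learners
$\Psi_0,\Psi_1,\dots$ such that at each $x\in Q$ some $\Psi_i$ with $i<m$
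solves $P$.
\end{enumerate}
For $m=\omega$, both (2) and (3) just say that $P$ is \emph{learnable}.
\end{definition}

A function $\Gamma$ is the problem $P_x=\{\Gamma(x)\}$. A set
$P\subseteq\nn^\nn$ gives the constant problem $P_x=P$, which is solvable
exactly when $P\leq^1_1Q$. For constant problems, Definition \ref{def:types}
gives the following relations between $P$ and $Q$, in the notation of
\cite{HK}. The relation $\leq^\omega_1$ is Muchnik reducibility.

\begin{center}
\begin{tabular}{lccc}\toprule
 & some constant $m<\omega$ & some finite bound $m$ & $m=\omega$\\ \midrule
functionals & $\leq^{<\omega}_1$ & $\leq^{\eff}_1$ & $\leq^\omega_1$\\[2pt]
hypotheses & $\leq^1_{\omega|<\omega}$ & $\leq^1_{\omega|\eff}$
 & $\leq^1_\omega$\\[2pt]
mind changes & $\leq^1_{<\omega}$ & $\leq^1_{\eff}$ & $\leq^1_\omega$\\[2pt]
team & $\leq^{<\omega}_\omega$ & $\leq^{\eff}_\omega$ & \\ \bottomrule
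\end{tabular}
\end{center}

\begin{remark}
The definitions in \cite{HK} differ only in form. They ask for a function from
$Q$ to $P$, and one may take the output of the first successful member. They
regard a functional as a learner without mind changes. For $\eff$ they bound
indices in a standard list of learners, and such a bound can be computed from
ours.
\end{remark}

\subsection{Plans}

A \emph{schedule} is an element of $\nn^\nn$. We need three classes of
schedules, for $1\leq m\leq\omega$:
\[
\All_m=m^\nn,\qquad
\Conv_m=\{s\in m^\nn:s\text{ converges}\},\qquad
\Mon_m=\{s\in\Conv_m:s\text{ is nondecreasing}\}.
\]
Each of them is closed under taking infinite subsequences.

\begin{definition}
Let $\mathcal S$ be a class of schedules, which may depend on $x\in Q$. An
\emph{$\mathcal S$-plan} for $P$ consists of a computable map
$x\mapsto s_x\in\mathcal S$ on $Q$ and functionals $F_0,F_1,\dots$ such that,
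for each $x\in Q$, some $i$ with $F_i(x)\in P_x$ occurs infinitely often in
$s_x$.
\end{definition}

\begin{prop}[Numbering]\label{prop:number}
Let $P$ be a problem and $m$ a bound.
\begin{enumerate}
\item $P$ is $m$-wise computable if and only if it has an $\All_m$-plan.
\item $P$ is learnable with $m$ hypotheses if and only if it has a
$\Conv_m$-plan.
\item $P$ is learnable with $<m$ mind changes if and only if it has a
$\Mon_m$-plan.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use a schedule in which every $i<m$ occurs infinitely often. For the
converse, forget the schedule.

(2,3) Given a learner, put $h_n=\Psi(x\res n)$. For (2), number the distinct
guesses $0,1,\dots$ in order of first appearance, and let $s_x(n)$ be the number
of $h_n$. For (3), let $s_x(n)$ count the changes in $h_0,\dots,h_n$. In both
cases $s_x$ lies in the required class. Let $F_i(x)$ find the first $n$ with
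$s_x(n)=i$ and run $\Phi_{h_n}(x)$. Since equal numbers mean equal guesses,
$F_{\lim s_x}(x)=\Phi_{\lim h_n}(x)\in P_x$.

Conversely, given a plan, guess on $\sigma$ the index of $F_i$, where $i$ is the
last term of the schedule computed from $\sigma$, or $0$ if there is none yet.
Along $x\in Q$ these values of $i$ are below $m$ and converge to $\lim s_x$. In
case (3) they are also nondecreasing.
\end{proof}

\begin{remark}
Both numberings occur in \cite{HK}, the first under the name ${\tt reindex}$.
\end{remark}

\subsection{Plans versus Pieces}

This subsection is not needed for Theorem \ref{thm:main}. A cover
$(A_i)_{i<m}$ of $Q$ \emph{decomposes} $P$ if there are functionals $F_i$ such
that $F_i$ solves $P$ at every point of $A_i$. Pointclasses are uniform in $i$
and relative to $Q$. In particular, $\Delta^0_2$ means both $\Sigma^0_2$ and
$\Pi^0_2$ in $Q$.

\begin{theorem}[{\cite[Theorem 26]{HK}}]\label{thm:pieces}
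Let $P$ be a problem on $Q$, and let $1\leq m\leq\omega$ be constant.
\begin{enumerate}
\item $P$ is learnable with $<m$ mind changes if and only if it is decomposed by
$(C_i\setminus C_{i-1})_{i<m}$ for an increasing $\Pi^0_1$ cover $(C_i)_{i<m}$,
where $C_{-1}=\emptyset$.
\item $P$ is learnable with $m$ hypotheses if and only if it is decomposed by a
$\Delta^0_2$ partition $(A_i)_{i<m}$, if and only if it is decomposed by a
$\Sigma^0_2$ cover $(A_i)_{i<m}$.
\item $P$ is learnable if and only if it is decomposed by a countable $\Pi^0_1$
partition.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{prop:number}. A plan with convergent schedules gives the
decomposition $A_i=\{x\in Q:\lim s_x=i\}$. It is $\Delta^0_2$, since $x\in A_i$
can be expressed by $(\forall^\infty n)\,s_x(n)=i$ or by
$(\exists^\infty n)\,s_x(n)=i$. For nondecreasing schedules,
$A_0\cup\dots\cup A_i$ is defined by $(\forall n)\,s_x(n)\leq i$. For (3), split
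$A_i$ according to the least position from which $s_x$ is constant.

Conversely, split the sets of a $\Sigma^0_2$ cover into $\Pi^0_1$ sets, list
these as $C_0,C_1,\dots$, and label each by the index of the set it came from.
In case (1), use the given $C_j$ with label $j$. Let $s_x(n)$ be the label of
the first $C_j$ from which $x$ is not seen to be excluded within $n$ steps. This
$j$ is nondecreasing in $n$ and converges to the least $j$ with $x\in C_j$. So
we have a $\Conv_m$-plan, and in case (1) a $\Mon_m$-plan. A $\Pi^0_1$ partition
is a $\Sigma^0_2$ cover, so (3) follows as well.
\end{proof}

\begin{remark}
The search for the first unrefuted set is Gold's identification by enumeration
\cite{Gol}. The other $\Pi^0_1$ and $\Delta^0_2$ decompositions listed in
\cite[Theorem 26]{HK} lie between these partitions and the $\Sigma^0_2$ covers.
Its items on several functionals or learners follow by assigning each input to
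the first member that succeeds on it.
\end{remark}

\section{Set Constructions}

\subsection{Disjunctions along Schedules}

A \emph{record} is a sequence $f\in(\nn\times\nn)^\nn$, in which an entry
$(i,a)$ appends the letter $a$ to tape $i$. The finite or infinite word written
on tape $i$ is $\pr_i(f)$. The sequence of first coordinates is the
\emph{schedule of $f$}.

\begin{definition}
For a class $\mathcal S$ of schedules and $P\subseteq\nn^\nn$, let
$\bigvee_{\mathcal S}P$ be the set of records $f$ whose schedule is in
$\mathcal S$ and which satisfy $\pr_i(f)\in P$ for some $i$.
\end{definition}

\begin{prop}[Scheduling]\label{prop:schedule}
Let $\mathcal S$, which may depend on $x$, be closed under infinite
subsequences. A problem $P$ has an $\mathcal S$-plan if and only if
$\bigvee_{\mathcal S}P$ is solvable.
\end{prop}

\begin{proof}
If $\Delta$ solves $\bigvee_{\mathcal S}P$, let $s_x$ be the schedule of
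$\Delta(x)$ and put $F_i=\pr_i\circ\Delta$. This is a plan, because a tape that
carries an infinite word is visited infinitely often.

Conversely, given a plan, write a record by the following rule.
\begin{quote}
At stage $n$, visit tape $i=s_x(n)$. If $F_i(x\res n)$ is longer than the word
on that tape, append its next letter. Otherwise write nothing.
\end{quote}
Tape $i$ always carries an initial segment of $F_i(x)$. Some $i$ with
$F_i(x)\in P_x$ is visited infinitely often, and this tape receives the whole of
$F_i(x)$. Hence the record is infinite. Its schedule is a subsequence of $s_x$,
and so lies in $\mathcal S$.
\end{proof}

\begin{remark}
Interleaving computations on several tapes is standard \cite{Sem,MR,HK}, and
\cite[Section 5]{HK} considers schedules that follow the edges of a graph. What
is added here is the use of closure under subsequences, which lets the same rule
serve for every restriction.
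\end{remark}

\subsection{Two-Tape and Backtrack Disjunctions}

We now recognize the operations of \cite{HK} as instances of
$\bigvee_{\mathcal S}$.

\begin{definition}[{\cite{HK}}]
The set $\bhk{P_0\vee P_1}^2_{\sf CL}$ consists of all $f\in(2\times\nn)^\nn$
with $\pr_i(f)\in P_i$ for some $i<2$. The set $\bhk{P_0\vee P_1}^2_{\sf LCM}$
consists of those among them whose schedule converges. Put
$\sC_1(P)=\sL_1(P)=P$ and
\[
\sC_{m+1}(P)=\bhk{P\vee\sC_m(P)}^2_{\sf CL},\qquad
\sL_{m+1}(P)=\bhk{P\vee\sL_m(P)}^2_{\sf LCM}.
\]
For $1\leq m\leq\omega$, the \emph{backtrack disjunction} $\sB_m(P)$ consists of
all words
\[
w_0\,\sharp\,w_1\,\sharp\cdots\sharp\,w_j\qquad(j<m),
\]
where $w_0,\dots,w_{j-1}\in\nn^{<\nn}$, and $w_j=dp$ with $d<2$ and $p\in P$.
\end{definition}

In \cite{HK}, the sets $\sC_m(P)$, $\sL_m(P)$, $\sB_m(P)$ and $\sB_\omega(P)$
are written $\bhk{\bigvee^{(m)}P}^2_{\sf CL}$,
$\bhk{\bigvee^{(m)}P}^2_{\sf LCM}$, $\bhk{P\vee P}^3_{{\sf LCM}[m]}$ and
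$\bhk{P\vee P}^3_{\sf LCM}$, respectively.

\begin{prop}[Renaming]\label{prop:rename}
The following reductions hold uniformly in $m$, by maps that do not depend on
the set $P$.
\begin{enumerate}
\item $\sC_m(P)\equiv^1_1\bigvee_{\All_m}P$ and
$\sL_m(P)\equiv^1_1\bigvee_{\Conv_m}P$ for $m<\omega$.
\item $\bigcup_k\sC_k(P)\leq^1_1\bigvee_{\All_\omega}P$.
\item $\sB_m(P)\equiv^1_1\bigvee_{\Mon_m}P$ for $m\leq\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Unpacked through the $m-1$ levels of nesting, a letter has exactly one of
the $m$ forms
\[
(0,a),\quad(1,(0,a)),\quad(1,(1,(0,a))),\quad\dots,\quad(1,(\dots(1,a))).
\]
Rename these $(0,a),(1,a),\dots,(m-1,a)$. By induction on $m$, a word lies in
$\sC_m(P)$ exactly when one of the resulting tapes lies in $P$. It lies in
$\sL_m(P)$ exactly when, moreover, it eventually writes only on that tape.

(2) Rename $(i,a)$ as $(1,(\dots(1,(0,a))))$, with $i$ ones. If tape $i$ was in
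$P$, the new word is in $\sC_{i+2}(P)$.

(3) From $w_0\sharp\cdots\sharp w_j$, write each $w_i$ on tape $i$, omitting its
first letter. Conversely, from a record, print $0$ and then its letters in
order, inserting $\sharp0$ whenever the tape changes. For a schedule in $\Mon_m$
there are fewer than $m$ changes, and the letters after the last change form the
only infinite tape.
\end{proof}

\section{Galois Connection}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
Let $P$ be any problem and $m$ any finite bound.
\begin{enumerate}
\item $P$ is learnable with $<m$ mind changes if and only if $\sB_m(P)$ is
solvable.
\item $P$ is learnable with $m$ hypotheses if and only if $\sL_m(P)$ is
solvable.
\item $P$ is learnable if and only if $\sB_\omega(P)$ is solvable.
\item $P$ is $m$-wise computable if and only if $\sC_m(P)$ is solvable.
\item $P$ is learnable by a team of $m$ if and only if $\sC_m(\sB_\omega(P))$ is
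solvable.
\item $P$ is $\omega$-wise computable if and only if $\bigcup_k\sC_k(P)$ is
solvable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1--4) Apply Propositions \ref{prop:number}, \ref{prop:schedule} and
\ref{prop:rename} to the classes $\Mon_m$, $\Conv_m$, $\Mon_\omega$ and
$\All_m$, respectively.

(5) The translations in (3) between learners and functionals are effective, and
they refer neither to $P$ nor to $Q$. Apply them to each member of a team, on
the set of inputs where that member succeeds. This shows that $P$ is learnable
by a team of $m$ if and only if $\sB_\omega(P)$ is $m$-wise computable. Now use
(4).

(6) The same three propositions, applied to $\All_\omega$, give the ``only if''
part. Conversely, every member of $\bigcup_k\sC_k(P_x)$ computes a member of
$P_x$. So if the union is solvable, the list of all functionals witnesses that
$P$ is $\omega$-wise computable.
\end{proof}

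Constant problems and constant bounds give \cite[Theorem 40]{HK}: for all sets
$P,Q\subseteq\nn^\nn$,
\begin{align*}
P\leq^1_{<\omega}Q&\iff(\exists m)\;\sB_m(P)\leq^1_1Q,&
P\leq^{<\omega}_1Q&\iff(\exists m)\;\sC_m(P)\leq^1_1Q,\\
P\leq^1_{\omega|<\omega}Q&\iff(\exists m)\;\sL_m(P)\leq^1_1Q,&
P\leq^{<\omega}_\omega Q&\iff(\exists m)\;\sC_m(\sB_\omega(P))\leq^1_1Q,\\
P\leq^1_\omega Q&\iff\sB_\omega(P)\leq^1_1Q,&
P\leq^\omega_1Q&\iff\textstyle\bigcup_m\sC_m(P)\leq^1_1Q.
\end{align*}

\subsection{Left Adjoints}

Following \cite{HK}, define
\begin{align*}
\V^1_{\eff}(P)&=\textstyle\bigoplus_m\sB_m(P),&
\V^1_{\omega|\eff}(P)&=\textstyle\bigoplus_m\sL_m(P),&
\V^1_\omega(P)&=\sB_\omega(P),\\
\V^{\eff}_1(P)&=\textstyle\bigoplus_m\sC_m(P),&
\V^{\eff}_\omega(P)&=\textstyle\bigoplus_m\sC_m(\sB_\omega(P)),&
\V^\omega_1(P)&=\textstyle\bigcup_m\sC_m(P).
\end{align*}
Below, $\V$ is one of these operations and $\leq_*$ is the relation with the
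same indices.

\begin{cor}\label{cor:galois}
In all six cases, and for all $P,Q\subseteq\nn^\nn$,
\[
\V(P)\leq^1_1Q\iff P\leq_*Q,\qquad\text{and}\qquad P\leq_*\V(P)\leq^1_1P.
\]
The relations $\leq^1_\omega$ and $\leq^\omega_1$ are preorders. For each of
them, $\V$ induces a left adjoint to the canonical map from the Medvedev degrees
onto the $\leq_*$-degrees, and $\V$ followed by this map is the identity.
\end{cor}

\begin{proof}
A computable map into a direct sum is a finite bound (its first letter) followed
by a solution of the summand with that index. So the equivalence is Theorem
\ref{thm:main}. Taking $Q=\V(P)$ and $Q=P$ gives the two inequalities.

Muchnik reducibility is clearly transitive. For $\leq^1_\omega$ we compose the
$\Sigma^0_2$ decompositions of Theorem \ref{thm:pieces}, as in \cite{Kuy}. If
$(A_i,F_i)_i$ witnesses $Q\leq^1_\omega R$ and $(B_j,G_j)_j$ witnesses
$P\leq^1_\omega Q$, then the sets $A_i\cap F_i^{-1}(B_j)$ form a $\Sigma^0_2$
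cover of $R$, and the maps $G_j\circ F_i$ witness $P\leq^1_\omega R$.

In these two cases $P\leq_*P'$ implies $P\leq_*\V(P')$, that is,
$\V(P)\leq^1_1\V(P')$. Hence $\V$ is a monotone map on degrees. The equivalence
is then the adjunction, and the inequalities give $\V(P)\equiv_*P$.
\end{proof}

\subsection{Computable Bounds Do Not Compose}

It remains to explain why the last part of Corollary \ref{cor:galois} omits four
cases. In a composite reduction, the second bound is computed from an output
that may later be withdrawn.

\begin{prop}\label{prop:nontrans}
Let $\leq_*$ be $\leq^1_{\eff}$, $\leq^1_{\omega|\eff}$, $\leq^{\eff}_1$ or
$\leq^{\eff}_\omega$. Then $\leq_*$ is not transitive. Moreover, there are sets
$P,Q$ with $P\leq_*Q\leq_*P$ and $\V(P)\not\leq^1_1\V(Q)$.
\end{prop}

\begin{proof}
Let $\leq_\circ$ be the corresponding relation with a constant bound. We first
find a nonempty set $P$ and a set $Q_0$ with $P\leq_*Q_0$ and
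$P\not\leq_\circ Q_0$.

For the first three relations, take $P=\{p\}$ with $p$ noncomputable, and
$Q_0=\V^1_{\eff}(P)$. By Proposition \ref{prop:number}, $\leq^1_{\eff}$ implies
$\leq_*$, and $\leq_\circ$ implies $\leq^{<\omega}_1$. So it suffices to show
that no $k$ functionals together solve $P$ on $\sB_{k+1}(P)$. Suppose they do,
and start with the empty string $\sigma$. One of them, say $F$, outputs $p$ on
$\sigma0p$. For some $\tau\in\nn^{<\nn}$, the string $F(\sigma0\tau)$ is not an
initial segment of $p$, since otherwise a search through all $\tau$ would
compute $p$. Replace $\sigma$ by $\sigma0\tau\sharp$ and repeat. After $k$
rounds all $k$ functionals fail on $\sigma0p\in\sB_{k+1}(P)$, a contradiction.

For teams, take reals $y_{t,i}$, none of which is computable from finitely many
of the others \cite{KP}. List all finite teams. If the $t$-th team has $k$
members, let $x_t$ be the letter $k+1$ followed by
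$y_{t,0}\oplus\dots\oplus y_{t,k}$. The team has at most $k$ final outputs on
$x_t$, so it misses some $y_{t,i(t)}$ with $i(t)\leq k$. Put
$P=\{y_{t,i(t)}:t\in\nn\}$ and $Q_0=\{x_t:t\in\nn\}$. The projections witness
$P\leq^{\eff}_\omega Q_0$. The $t$-th team fails at $x_t$, because $x_t$
computes no member of $P$ other than $y_{t,i(t)}$.

In every case put $Q=\V(P)$ and $R=\sB_2(Q)$. Then $P\leq_*Q\leq_*P$, and
$Q\leq_*R$ since one mind change suffices. Also $P\not\leq_\circ Q$, because
$Q\leq^1_1Q_0$. Suppose that $\Delta$ witnesses $\V(P)\leq^1_1R$, and pick
$q\in Q$. On the input $0q\in R$, the functional $\Delta$ prints its first
letter $k$ after reading some initial segment $\sigma$. Then
$y\mapsto\Delta(\sigma\sharp0y)$ maps $Q$ into the $k$-th summand of $\V(P)$.
This gives $P\leq_\circ Q$, a contradiction. Hence $\V(P)\not\leq^1_1R$, that
is, $P\not\leq_*R$. Since $\V(Q)\leq^1_1R$, both assertions follow.
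\end{proof}

\begin{thebibliography}{99}

\bibitem{And}
A.~Andretta, \emph{More on Wadge determinacy},
Ann. Pure Appl. Logic \textbf{144} (2006), 2--32.

\bibitem{BBP}
V.~Brattka, M.~de Brecht and A.~Pauly,
\emph{Closed choice and a uniform low basis theorem},
Ann. Pure Appl. Logic \textbf{163} (2012), 986--1008.

\bibitem{dB}
M.~de Brecht, \emph{Levels of discontinuity, limit-computability, and jump
operators}, in: Logic, Computation, Hierarchies, De Gruyter, 2014;
arXiv:1312.0697.

\bibitem{Gol}
E.~M.~Gold, \emph{Language identification in the limit},
Information and Control \textbf{10} (1967), 447--474.

\bibitem{HK}
K.~Higuchi and T.~Kihara, \emph{Inside the Muchnik degrees I: Discontinuity,
learnability and constructivism}, Ann. Pure Appl. Logic \textbf{165} (2014),
1058--1114; arXiv:1210.0697.

\bibitem{KP}
S.~C.~Kleene and E.~L.~Post, \emph{The upper semi-lattice of degrees of
recursive unsolvability}, Ann. of Math. \textbf{59} (1954), 379--407.

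\bibitem{Kuy}
R.~Kuyper, \emph{Levels of uniformity},
Notre Dame J. Form. Log. \textbf{60} (2019); arXiv:1505.03675.

\bibitem{MR}
L.~Motto Ros, \emph{Game representations of classes of piecewise definable
functions}, Math. Log. Q. \textbf{57} (2011); arXiv:1111.7197.

\bibitem{NP}
H.~Nobrega and A.~Pauly, \emph{Game characterizations and lower cones in the
Weihrauch degrees}, Log. Methods Comput. Sci. \textbf{15} (2019), no.~3,
paper 11; arXiv:1511.03693.

\bibitem{Sem}
B.~Semmes, \emph{Multitape games}, in: Interactive Logic,
Amsterdam University Press, 2007.

\bibitem{Sor}
A.~Sorbi, \emph{Some remarks on the algebraic structure of the Medvedev
lattice}, J. Symbolic Logic \textbf{55} (1990), 831--853.

\end{thebibliography}

\end{document}
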